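\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sdstab}{sdstab}
\DeclareMathOperator{\bight}{bight}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rH}{\widetilde H}
\newcommand{\fg}{f_{\mathrm{gr}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\newtheorem*{thm-q}{Theorem}
\newtheorem*{cor-q}{Corollary}
\newtheorem*{quests-q}{Questions}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Symbolic powers with bounded Cohen--Macaulay defect]
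{Symbolic powers of edge ideals with bounded Cohen--Macaulay defect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F55, Secondary 13C15, 13H10, 52B12}
\keywords{edge ideal, symbolic powers, depth, Cohen--Macaulay defect,
Serre's condition, threshold function}

\begin{abstract}
Let $I$ be a squarefree monomial ideal in a polynomial ring $S$, let
$d=\dim S/I$, and let $c\ge0$. We show that if
$\depth S/I^{(\ell)}\ge d-c$ for one exponent
$\ell\ge(3c+4)^{(c+9)^2/8}$, then the same inequality holds for every $\ell$.
The threshold depends on $c$ alone; such a result was known for $c=0$.
We also show that the least possible threshold is $c^{(1/8+o(1))c^2}$, both for
squarefree monomial ideals and for edge ideals. For edge ideals and $c=1$ it is
exactly $5$, and we classify the graphs which occur.

As an application, the largest index of depth stability of the symbolic powers
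of an edge ideal in $n$ variables is $n^{(1/2+o(1))n}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$, and let
$I(G)\subseteq S$ be the edge ideal of a graph $G$. Rinaldo, Terai and Yoshida
discovered that a single symbolic power decides whether all of them are
Cohen--Macaulay.

\begin{thm-q}[See {\cite[Theorem 3.6]{RTY}}]
If $S/I(G)^{(\ell)}$ satisfies $(S_2)$ for some $\ell\ge3$, then $G$ is a
disjoint union of complete graphs. For such a graph, $S/I(G)^{(\ell)}$ is
Cohen--Macaulay for all $\ell\ge1$.
\end{thm-q}

Minh and Trung \cite{MiT} and Varbaro \cite{Va} proved that all symbolic powers
of a Stanley--Reisner ideal $I_\Delta$ are Cohen--Macaulay exactly when $\Delta$
is a matroid. Terai and Trung then removed the restriction to graphs from the
theorem above.

\begin{thm-q}[See {\cite[Theorem 3.6]{TT}}]
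If $S/I_\Delta^{(\ell)}$ satisfies $(S_2)$ for some $\ell\ge3$, then $\Delta$ is
a matroid.
\end{thm-q}

These theorems, like their recent analogue for the modules
$I^{(\ell)}/I^{(\ell+1)}$ in \cite{HM}, deal with the case where the depth equals
the dimension. For smaller depth, Hoa, Kimura, Terai and Trung proved the
following. Here $\bight I$ is the largest height of a minimal prime of $I$.

\begin{thm-q}[See \cite{HKTT}]
Let $I$ be a squarefree monomial ideal. Then $\depth S/I^{(\ell)}$ takes its
minimum value for all $\ell\ge n(n+1)(\bight I)^{n/2}$.
\end{thm-q}

This exponent grows with $n$, whereas the exponent $3$ does not. Further work on
symbolic depth functions includes \cite{HLT,MTV,MuT1,MuT2}, but the following
questions do not seem to have been answered for any $c\ge1$.

\begin{quests-q}
Fix $c\ge0$. Let $I$ be a squarefree monomial ideal and put $d=\dim S/I$.
\begin{enumerate}
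\item Is there an integer $L$, depending only on $c$, such that the inequality
$\depth S/I^{(\ell)}\ge d-c$ for some $\ell\ge L$ implies the same inequality for
all $\ell\ge1$?
\item If so, how large is the least such $L$?
\end{enumerate}
\end{quests-q}

Our first main theorem answers (1), with no unmixedness hypothesis. Put
\[
L(c)=\big\lceil (3c+4)^{(c+9)^2/8}\big\rceil .
\]
The condition $(T_c)$ below is a Serre-type condition which for $c=0$ follows
from $(S_2)$; see Subsection \ref{ss-serre}. A \emph{cell} of $\Delta$ is a
bounded face of the polyhedron
$\conv\{\chi_F: F\text{ a facet of }\Delta\}-\RR^n_{\ge0}$. Its \emph{core} is
the intersection of the facets of $\Delta$ which are its vertices.

\begin{thm-q}[See Theorem \ref{Main1}]
Let $\Delta$ be a simplicial complex, $d=\dim S/I_\Delta$ and $c\ge0$. The
following conditions are equivalent:
\begin{enumerate}
\item $\depth S/I_\Delta^{(\ell)}\ge d-c$ for every $\ell\ge1$.
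\item $\depth S/I_\Delta^{(\ell)}\ge d-c$ for some $\ell\ge L(c)$.
\item $S/I_\Delta^{(\ell)}$ satisfies $(T_c)$ for some $\ell\ge L(c)$.
\item $|\core Q|+\dim Q\ge d-c$ for every cell $Q$ with $\dim Q\le c+1$.
\end{enumerate}
\end{thm-q}

For $c=0$, condition (4) is the description of matroids by the edges of their
polytopes \cite{GGMS}, and in that case \cite{TT} gives the exact threshold.

We turn to question (2). Let $f(c)$ be the least $L$ which works for all
squarefree monomial ideals over all fields, and let $\fg(c)$ be the least $L$
which works for all edge ideals. Thus $f(0)=\fg(0)=3$. For graphs the next case
can be settled completely. We write $P_m$ for the path on $m$ vertices.

\begin{thm-q}[See Theorem \ref{Almost} and Example \ref{cycles}]
Let $d=\dim S/I(G)$. If $\depth S/I(G)^{(\ell)}\ge d-1$ for some $\ell\ge5$, then
this holds for all $\ell\ge1$. If $I(G)$ is unmixed, it happens exactly when $G$
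has no induced $K_{1,3}$, $P_5$ or $P_3\amalg P_3$. Moreover, $\fg(1)=5$.
\end{thm-q}

Theorem \ref{Almost} also gives the classification in the mixed case. The values
$3$ and $5$ come from the pentagon and the heptagon, and longer odd cycles
suggest that $\fg(c)=2c+3$. Our second main theorem shows that this is far from
the truth: the exponent in $L(c)$ is asymptotically optimal, including the
constant $1/8$.

\begin{thm-q}[See Theorem \ref{Main2}]
As $c\to\infty$, we have
\[
\log \fg(c)\sim\log f(c)\sim\tfrac18\,c^2\log c .
\]
\end{thm-q}

Let $\sdstab(I)$ be the least exponent from which $\depth S/I^{(\ell)}$ is
constant. The first main theorem bounds $\sdstab(I)$ in terms of $\dim S/I$ alone
(Corollary \ref{stab-upper}). The graphs built for the second one show that the
exponent $n/2$ in the bound of \cite{HKTT} cannot be lowered.

\begin{cor-q}[See Corollary \ref{stab-lower}]
The maximum of $\sdstab(I(G))$ over the graphs $G$ with $n$ vertices is
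$n^{(1/2+o(1))n}$.
\end{cor-q}

\section{Preliminaries}

We fix notation and collect the tools used later. Let $V$ be a set with $n$
elements and $S=K[x_v:v\in V]$. For $w\in\RR^V$ and $X\subseteq V$, put
$w(X)=\sum_{v\in X}w_v$, and let $\chi_X$ be the indicator vector of $X$.
Homology has coefficients in $K$.

\subsection{Stanley--Reisner ideals and edge ideals}
Let $\Delta$ be a simplicial complex on $V$. We do not require every singleton to
be a face. Put $d=\dim\Delta+1$, and $\mathfrak p_U=(x_v:v\notin U)$ for
$U\in\Delta$. Then
\[
I_\Delta^{(\ell)}=\bigcap_{F\text{ a facet of }\Delta}\mathfrak p_F^{\,\ell}.
\]
For a graph $G$ on $V$ we have $I(G)=I_{\Delta(G)}$, where $\Delta(G)$ is the
complex of independent sets of $G$. In this case $d$ is the independence number
$\alpha(G)$. The subgraph induced on $W\subseteq V$ is denoted by $G|_W$.

\subsection{Takayama's formula}
For $a\in\NN^V$ and $\ell\ge1$, let
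\[
\Delta^{(\ell)}_a=\langle F\text{ a facet of }\Delta : a(V\setminus F)\le\ell-1\rangle .
\]
Takayama's formula \cite{Ta}, combined with the description of the degree
complexes of symbolic powers in \cite{MiT}, gives
\begin{equation}\label{Tak}
\depth S/I_\Delta^{(\ell)}=\min\big\{|U|+j : a\in\NN^V,\ U\in\Delta_a^{(\ell)},\
\rH_{j-1}(\link_{\Delta_a^{(\ell)}}U)\ne0\big\}.
\end{equation}
As usual, $\rH_{-1}(\{\emptyset\})=K$.

\subsection{A Serre-type condition}\label{ss-serre}
We say that $R=S/I_\Delta^{(\ell)}$ satisfies $(T_c)$ if
\[
\depth R_{\mathfrak p_U}\ge\min\{c+2,\ d-c-|U|\}\qquad\text{for all }U\in\Delta .
\]
For pure $\Delta$ this is the condition $(S^c_{c+2})$ of Holmes \cite{Ho} at the
monomial primes. Since $\depth R_{\mathfrak p_U}+|U|\ge\depth R$, the inequality
$\depth R\ge d-c$ implies $(T_c)$.

A \emph{$c$-witness in degree $\ell$} is a triple $(a,U,j)$ as in \eqref{Tak}
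with $j\le c+1$ and $|U|+j<d-c$.

\begin{lemma}\label{witness}
If there is a $c$-witness in degree $\ell$, then $R$ does not satisfy $(T_c)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\link_\Delta U$ and $R'=K[x_v:v\notin U]/I_\Lambda^{(\ell)}$.
Inverting the variables in $U$ turns $R$ into a Laurent polynomial ring over
$R'$, so $\depth R_{\mathfrak p_U}=\depth R'$. If $b$ is the restriction of $a$
to $V\setminus U$, then $\Lambda^{(\ell)}_b=\link_{\Delta_a^{(\ell)}}U$. Hence
$\depth R'\le j$ by \eqref{Tak}.
\end{proof}

\subsection{Nerves}
We use the nerve theorem \cite[Theorem 10.6]{Bj}: if a finite regular cell
complex is covered by subcomplexes all of whose nonempty intersections are
contractible, then it is homotopy equivalent to the nerve of the cover. By the
\emph{nerve} of a simplicial complex we mean the nerve of the cover by its
facets.

\section{Symbolic powers and cells of a polyhedron}

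In this section we express the minimum depth in terms of the polyhedron
\[
\cP=\conv\{\chi_F : F\text{ a facet of }\Delta\}-\RR^V_{\ge0}.
\]
That the minimum is governed by a polyhedron is known: it is $n$ minus the
symbolic analytic spread \cite{Va,HKTT}, which can be read from the symbolic
polyhedron (see \cite{Le}). We need a form which keeps track of links and
exponents, so we give direct proofs.

The vertices of $\cP$ are the vectors $\chi_F$, and we identify them with the
facets $F$ of $\Delta$. A \emph{cell} is a nonempty bounded face of $\cP$.
Equivalently, it is the face on which some strictly positive $w\in\RR^V$ attains
its maximum. The faces of codimension one of a cell are called its \emph{walls}.
For a cell $Q$, let $\langle Q\rangle$ be the subcomplex of $\Delta$ generated by
the vertices of $Q$, and put
\[
\core Q=\bigcap_{F\text{ a vertex of }Q}F,\qquad \mu(Q)=|\core Q|+\dim Q .
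\]
For $W\in\Delta$, let $\cP_W$ be the face of $\cP$ on which $x_v=1$ for all
$v\in W$.

\begin{thm}\label{lower}
For every $\ell\ge1$ we have $\depth S/I_\Delta^{(\ell)}\ge\min_Q\mu(Q)$, where
$Q$ runs over the cells.
\end{thm}

The proof rests on the following lemma.

\begin{lemma}\label{Key}
Let $w\in\RR^V_{\ge0}$ and $\tau\in\RR$. Let $\Gamma$ be generated by the facets
$F$ of $\Delta$ with $w(F)>\tau$, and let $U\in\Gamma$. Let $\cX$ be the complex
of cells which have all their vertices in $\Gamma$ and whose core contains $U$.
Let $\cX'\subseteq\cX$ consist of those whose core is not $U$. Then
$\rH_{j-1}(\link_\Gamma U)\cong H_j(\cX,\cX')$ for all $j$.
\end{lemma}

\begin{proof}
After a small perturbation which does not change $\Gamma$, we may assume that $w$
is strictly positive and that no vertex of $\cP$ has weight $\tau$. For
$W\subseteq V$, let $\cX_W$ be the complex of cells with all vertices in $\Gamma$
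and core containing $W$. It is empty if $W\notin\Gamma$.

If $W\in\Gamma$, then $\cX_W$ consists of the faces of $\cP_W$ lying in
$\{w>\tau\}$. The other faces of the polytope $\cP_W\cap\{w\ge\tau\}$ come in
pairs $Q\cap\{w\ge\tau\}$, $Q\cap\{w=\tau\}$, one pair for each face $Q$ of
$\cP_W$ which crosses the hyperplane $w=\tau$. Removing these pairs in order of
decreasing dimension collapses the polytope onto $\cX_W$. So $\cX_W$ is
contractible.

In particular $\cX=\cX_U$ is contractible. The complex $\cX'$ is covered by the
$\cX_{U\cup\{v\}}$ with $v\notin U$, and the nerve of this cover is
$\link_\Gamma U$. The exact sequence of the pair $(\cX,\cX')$ gives the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Apply Lemma \ref{Key} with $w=a$ and $\tau=a(V)-\ell$, so that
$\Gamma=\Delta_a^{(\ell)}$. If $\rH_{j-1}(\link_\Gamma U)\ne0$, then there is a
cell of dimension $j$ with core $U$. Now use \eqref{Tak}.
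\end{proof}

The next lemma shows when a cell is detected by a given symbolic power. Linear
programming was used for a similar purpose in \cite{MiT,HKTT}.

\begin{lemma}\label{round}
Let $Q$ be a cell of dimension $k$ with core $U$, and assume that every wall of
$Q$ has a larger core. Let $W$ be the set of elements outside $U$ which lie in
some vertex of $Q$. Put $N=|W|$ and $D=d-|U|$. If
$\ell\ge(N+1)^2(D+2)^{(N+1)/2}$, then there is $a\in\NN^V$ with
$U\in\Delta_a^{(\ell)}$ and $\rH_{k-1}(\link_{\Delta_a^{(\ell)}}U)\ne0$.
\end{lemma}

\begin{proof}
Let $w$ be a strictly positive vector which is maximal exactly on $Q$. Lemma
\ref{Key}, with $\tau$ just below the maximum, gives
\[
\rH_{k-1}(\link_{\langle Q\rangle}U)\cong H_k(Q,\partial Q)\ne0 .
\]
So it suffices to find $a$ such that the facets of $\Delta_a^{(\ell)}$ containing
$U$ are the vertices of $Q$.

Below, $F$ runs over the vertices of $Q$, and $X$ runs over the other facets of
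$\Delta$ containing $U$. We have $w(X\cap W)\le w(X\setminus U)<w(F\cap W)$.
Hence the system
\[
b\in\RR^W_{\ge0},\quad \tau\ge0,\quad b(F\cap W)\ge\tau,\quad b(X\cap W)\le\tau-1
\]
is solvable. Take a vertex $(b,\tau)$ of its solution set. Each inequality,
including its constant term, has at most $D+2$ nonzero coefficients, all equal
to $\pm1$. By Cramer's rule and Hadamard's inequality, the coordinates of $b$ are
at most $H=(D+2)^{(N+1)/2}$.

Put $\sigma=b(W)-\tau$, so that $0\le\sigma\le NH$. Then
$\lambda=\ell/(\sigma+1)\ge N+1$. Let $a_v=\lceil\lambda b_v\rceil$ for $v\in W$
and $a_v=0$ otherwise. We obtain
\[
a(V\setminus X)\ge\lambda(\sigma+1)=\ell,\qquad
a(V\setminus F)\le\lambda\sigma+N\le\ell-1 . \qedhere
\]
\end{proof}

\begin{cor}\label{limit}
If $\ell\ge(n+1)^2(n+2)^{(n+1)/2}$, then
$\depth S/I_\Delta^{(\ell)}=\min_Q\mu(Q)$.
\end{cor}

\begin{proof}
If $\mu(Q)$ is minimal, then every wall of $Q$ has a larger core. Apply Lemma
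\ref{round}, formula \eqref{Tak} and Theorem \ref{lower}.
\end{proof}

\section{Detecting the defect by one symbolic power}

\subsection{Stanley--Reisner ideals}
Fix $c\ge0$, and call a cell $Q$ \emph{bad} if $\mu(Q)<d-c$. The goal of this
subsection is the following converse of Theorem \ref{lower}.

\begin{thm}\label{converse}
If there is a bad cell, then $S/I_\Delta^{(\ell)}$ does not satisfy $(T_c)$ for
any $\ell\ge L(c)$.
\end{thm}

Among the bad cells whose core has the largest size, choose one of the smallest
dimension. We call it \emph{critical}. For the rest of this subsection, $Q$ is a
critical cell, $U,k,W,N,D$ are as in Lemma \ref{round}, and $g=d-c-\mu(Q)$. Thus
\[
g\ge1,\qquad D=c+g+k .
\]
No proper face of $Q$ is bad, and no cell whose core properly contains $U$ is
bad.

\begin{lemma}\label{critical}
The sets $(\core Q')\setminus U$, where $Q'$ runs over the walls of $Q$, are
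pairwise disjoint and have at least $g+1$ elements each. If $k\ge2$, then
\[
(k-1)g\le c,\qquad D\le2c+2,\qquad N\le 2c+2+k(c+3-k).
\]
In particular, $k\le c+1$ in all cases.
\end{lemma}

\begin{proof}
A wall $Q'$ is not bad, so $|\core Q'|+k-1\ge|U|+k+g$. For $v\notin U$, the
equation $x_v=1$ defines a proper, possibly empty, face of $Q$, and such a face
contains at most one wall. This proves the first assertion.

Let $k\ge2$ and let $F$ be a vertex of $Q$. It lies on at least $k$ walls, so
$k(g+1)\le|F\setminus U|\le c+g+k$. Hence $(k-1)g\le c$. Since
$g+k\le(k-1)g+2$, we get $D\le2c+2$.

Choose neighbours $F_1,\ldots,F_k$ of $F$ in $Q$ such that $F,F_1,\ldots,F_k$
affinely span $Q$. A coordinate which vanishes at these vertices vanishes on $Q$.
So $W\subseteq F\cup F_1\cup\cdots\cup F_k$. The edge $FF_i$ lies on at least
$k-1$ walls, and therefore
\[
|F_i\setminus F|\le D-(k-1)(g+1)=c+1-(k-2)g\le c+3-k .
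\]
The bound on $N$ follows.
\end{proof}

When $k=1$, the number $D$ is not bounded in terms of $c$, and a different
argument is needed. Its first step is modelled on the disconnected degree
complexes used in \cite{TT}.

\begin{lemma}\label{longedge}
If $k=1$ and $D\ge3c+3$, then there is a $c$-witness in every degree
$\ell>(2c+3)^2$.
\end{lemma}

\begin{proof}
Let $F,F'$ be the vertices of $Q$, and put $A=F\setminus U$, $A'=F'\setminus U$
and $s=2c+3$. The sets $A$ and $A'$ are disjoint. As the vertices $F,F'$ are not
bad, we have $|A|,|A'|\ge D-c\ge s$. For a facet $X\supseteq U$ of $\Delta$, put
$\sigma(X)=|X\cap(A\cup A')|$. Call $X$ \emph{mixed} if it meets both $A$ and
$A'$. Suppose that there is no $c$-witness in degree $\ell$.

\begin{description}
\item[Claim 1] There is a mixed facet $X$ with $\sigma(X)\ge s$.
\end{description}

Suppose not. Choose $A_0\subseteq A$ and $A_0'\subseteq A'$ with $s$ elements
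each. Put $\lambda=\lfloor(\ell-1)/s\rfloor\ge s$ and
$a=\lambda\chi_{A_0\cup A_0'}$. Since $\lambda s\le\ell-1<\lambda(s+1)$, the
facets of $\Gamma=\Delta_a^{(\ell)}$ are the facets of $\Delta$ having at least
$s$ elements in $A_0\cup A_0'$. Those which contain $U$ are not mixed, so they
are of two kinds. One kind contains $A_0$ and misses $A'$, and the other contains
$A_0'$ and misses $A$. Both kinds occur, as $F$ and $F'$ show.

Take $X$ and $X'$ of different kinds with $U'=X\cap X'$ as large as possible. By
maximality, two facets of different kinds which contain $U'$ meet exactly in
$U'$. So $\link_\Gamma U'$ is disconnected. Since $|U'|+1\le d-s+1<d-c$, the
triple $(a,U',1)$ is a $c$-witness. This contradiction proves Claim 1.

\begin{description}
\item[Claim 2] Let $X$ be mixed with $\sigma(X)\ge s$, and let
$\varphi\in\RR^V_{\ge0}$ satisfy $\varphi(X)<\min\{\varphi(F),\varphi(F')\}$.
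Then there is a mixed facet $X'$ with $\varphi(X')>\varphi(X)$.
\end{description}

By symmetry we may assume that $|X\cap A'|\ge c+2$. Choose $v\in X\cap A$. Both
$X$ and $F$ are vertices of $\cP_{U\cup\{v\}}$, and $\varphi(X)<\varphi(F)$. So
$\varphi$ increases along some edge of $\cP_{U\cup\{v\}}$ starting at $X$. This
edge is bounded, because $\varphi\ge0$. Let $X'$ be its other end. The core
$X\cap X'$ of the edge properly contains $U$, so the edge is not bad. Thus
$|X\cap X'|\ge d-c-1$, and $|X\setminus X'|\le c+1$. It follows that $X'$ still
meets $A'$. As $v\in X'$, Claim 2 is proved.

\smallskip
Let $w$ be strictly positive and maximal exactly on $Q$, with maximum $\tau$. By
Claim 1 we can define
\[
M=\min\Big\{\frac{\tau-w(X)}{\sigma(X)-s+1} : X\text{ mixed},\ \sigma(X)\ge s\Big\}>0 .
\]
Let $X_0$ attain the minimum, and put $\varphi=w+M\chi_{A\cup A'}$. Every mixed
facet $X$ satisfies
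\[
\varphi(X)\le\tau+M(s-1)=\varphi(X_0).
\]
Indeed, this is the definition of $M$ if $\sigma(X)\ge s$, and it is clear
otherwise. On the other hand $\varphi(F),\varphi(F')\ge\tau+Ms$. This contradicts
Claim 2 for $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
By Lemma \ref{witness} it is enough to find a $c$-witness in degree $\ell$. If
$k=0$, then $U$ is a facet and $(0,U,0)$ is a witness. If $k=1$ and $D\ge3c+3$,
use Lemma \ref{longedge}.

In the remaining cases $D\le3c+2$. We have $N\le2D\le6c+4$ if $k=1$, and
$N\le2c+2+(c+3)^2/4$ if $k\ge2$, by Lemma \ref{critical}. In both cases
$N+1\le(c+7)^2/4\le(3c+4)^2$. Therefore
\[
(N+1)^2(D+2)^{(N+1)/2}\le(3c+4)^{4+(c+7)^2/8}\le L(c).
\]
By Lemma \ref{critical}, every wall of $Q$ has a larger core and $k\le c+1$. So
Lemma \ref{round} provides a $c$-witness $(a,U,k)$.
\end{proof}

We can now prove the first main theorem.

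\begin{thm}\label{Main1}
Let $\Delta$ be a simplicial complex, $d=\dim S/I_\Delta$ and $c\ge0$. The
following conditions are equivalent:
\begin{enumerate}
\item $\depth S/I_\Delta^{(\ell)}\ge d-c$ for every $\ell\ge1$.
\item $\depth S/I_\Delta^{(\ell)}\ge d-c$ for some $\ell\ge L(c)$.
\item $S/I_\Delta^{(\ell)}$ satisfies $(T_c)$ for some $\ell\ge L(c)$.
\item $\mu(Q)\ge d-c$ for every cell $Q$ with $\dim Q\le c+1$.
\end{enumerate}
In particular, these conditions do not depend on $K$.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is trivial, and $(2)\Rightarrow(3)$ was noted in Subsection
\ref{ss-serre}.

$(3)\Rightarrow(4)$: This is Theorem \ref{converse}.

$(4)\Rightarrow(1)$: A critical cell would have dimension at most $c+1$ by Lemma
\ref{critical}. So there is no bad cell, and Theorem \ref{lower} applies.
\end{proof}

\begin{cor}\label{stab-upper}
Let $I$ be a squarefree monomial ideal, $d=\dim S/I$ and
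$e=d-\min_\ell\depth S/I^{(\ell)}$. If $e\ge1$, then
$\sdstab(I)\le L(e-1)\le L(d-1)$.
\end{cor}

\begin{proof}
Condition (1) fails for $c=e-1$. Hence $\depth S/I^{(\ell)}\le d-e$ for all
$\ell\ge L(e-1)$, and equality holds by the definition of $e$.
\end{proof}

\subsection{Almost Cohen--Macaulay symbolic powers of edge ideals}
For graphs and $c=1$, both the threshold and condition (4) can be made explicit.

\begin{thm}\label{Almost}
Let $G$ be a graph and $d=\dim S/I(G)$. The following conditions are equivalent:
\begin{enumerate}
\item $\depth S/I(G)^{(\ell)}\ge d-1$ for every $\ell\ge1$.
\item $\depth S/I(G)^{(\ell)}\ge d-1$ for some $\ell\ge5$.
\item $G$ has no induced $K_{1,3}$, $P_5$ or $P_3\amalg P_3$, and there are no
maximal independent sets $F,F'$ of size $d-1$ such that $|F\cap F'|=d-3$ and
$G|_{F\triangle F'}$ is connected.
\end{enumerate}
\end{thm}

The last requirement in (3) is vacuous when $I(G)$ is unmixed. We need a local
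version of the bounds by induced bipartite subgraphs in \cite{HLT,MTV}.

\begin{lemma}\label{bip}
Let $H$ be an induced bipartite subgraph of $G$ with $k\ge1$ components and no
isolated vertices. Let $U$ be maximal among the independent sets of $G$ having no
neighbour in $H$. If $\ell>|V(H)|-k$, then
\[
\depth S/I(G)^{(\ell)}\le|U|+k\le d-\alpha(H)+k .
\]
\end{lemma}

\begin{proof}
The set $U$ is disjoint from $H$, so $|U|+\alpha(H)\le d$. For
$\varepsilon\in\{0,1\}^k$, let $A_\varepsilon$ be the union of one side of each
component of $H$, the sides being chosen by $\varepsilon$.

Let $a$ be the sum of the indicator vectors of $\ell-1$ edges of $H$, with
repetitions allowed, which include a spanning tree of each component. An
independent set $X$ satisfies $a(V\setminus X)\le\ell-1$ exactly when it contains
an end of each of these edges, that is, when it contains some $A_\varepsilon$.
Thus the link of $U$ in $\Delta(G)_a^{(\ell)}$ is the union of the complexes
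\[
\Lambda_\varepsilon=\{Y\subseteq V\setminus U : Y\cup U\cup A_\varepsilon
\text{ is independent}\}.
\]
Consider a family of indices $\varepsilon$. If they agree in some coordinate, the
corresponding $\Lambda_\varepsilon$ intersect in a cone. Otherwise their
$A_\varepsilon$ cover $H$, and the $\Lambda_\varepsilon$ have no common vertex by
the maximality of $U$. So the cover has the same nerve as the boundary of the
$k$-dimensional cross-polytope. The link therefore has $\rH_{k-1}\ne0$, and we
apply \eqref{Tak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Almost}]
$(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$: Each of the three listed graphs $H$ has $|V(H)|-k\le4$ and
$\alpha(H)-k=2$, so Lemma \ref{bip} excludes it. To exclude $F$ and $F'$, apply
the lemma to $H=G|_{F\triangle F'}$ and $U=F\cap F'$.

$(3)\Rightarrow(1)$: We begin with two observations. First, a connected induced
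bipartite subgraph of $G$ has maximum degree at most $2$ and no induced $P_5$. So
it is a $4$-cycle or a path on at most four vertices.

Second, if $FF'$ is an edge of $\cP$, then $G|_{F\triangle F'}$ is connected.
Otherwise, exchanging the two sides of one component gives independent sets
$X,X'$, different from $F$ and $F'$, with $\chi_X+\chi_{X'}=\chi_F+\chi_{F'}$.
Both would lie on the edge, which is impossible.

Suppose that (1) fails. By Theorem \ref{lower} there is a critical cell $Q$ for
$c=1$. Let $U$ be its core. Its dimension $k$ is at most $2$ by Lemma
\ref{critical}.

If $k=0$, then $U$ is a maximal independent set with $|U|\le d-2$. Let $F$ be an
independent set of size $d$. The graph $G|_{U\triangle F}$ has no isolated
vertices, since $U$ and $F$ are maximal. By the first observation, at least two
of its components are copies of $P_3$. This contradicts (3).

If $k=1$, the vertices $F,F'$ of $Q$ satisfy $|F|,|F'|\ge d-1$ and
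$|F\cap F'|\le d-3$. The two observations give
$|F\setminus F'|,|F'\setminus F|\le2$. So equality holds everywhere, contrary to
(3).

If $k=2$, then $g=1$ and $D=4$ by Lemma \ref{critical}. For each edge $e$ of the
polygon $Q$, put $C_e=(\core e)\setminus U$. These sets are disjoint and have at
least two elements. Hence $|C_e|=2$, and the vertex lying on the edges $e$ and
$e'$ is $U\cup C_e\cup C_{e'}$. If $Q$ were a triangle, the union of its vertices
would be independent, contrary to their maximality. A polygon with $0/1$ vertices
projects injectively to some coordinate plane, so it has at most four vertices.
Thus $Q$ is a quadrilateral. Let $C_1,\ldots,C_4$ be the sets $C_e$ in cyclic
order. No edge of $G$ joins $C_1\cup C_3$ to $C_2\cup C_4$. By the second
observation, each of these two sets induces a connected bipartite graph on four
vertices. So $G$ has an induced $P_3\amalg P_3$, a contradiction.
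\end{proof}

\begin{exam}\label{cycles}
Let $G$ be the cycle of length $n=2c+5$, so that $d=c+2$. By \cite{MTV},
\[
\depth S/I(G)^{(\ell)}=\max\{1,\lceil(n-\ell+1)/3\rceil\}\qquad(\ell\ge2).
\]
The depth is $d-c$ for $\ell=2c+2$ and $d-c-1$ for $\ell=2c+3$. Hence
$\fg(c)\ge2c+3$. Together with Theorem \ref{Almost}, this gives $\fg(1)=5$.
\end{exam}

\section{Optimality of the threshold}

In this section we build graphs whose symbolic depth drops very late. We first
find a small system of inequalities which has only large solutions. We then chain
many copies of it inside one graph.

\subsection{A system of inequalities}
The next lemma is a variant of H\aa stad's construction of threshold functions
which require large weights \cite{Ha}; see also \cite{AV}. The idea of comparing
parity functions with indicator functions of subcubes is his. We include a proof,
because we need a system with few inequalities and of a particular shape.

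\begin{lemma}\label{Hastad}
Let $t\ge6$, $m=2^t$ and $R=2^{m(t-5)}$. There are a set $B$ with $2m+1$ elements
and a family $\cZ$ of at most $4m$ subsets of $B$ with the following properties.
\begin{enumerate}
\item Some $w^*\in\NN^B$ satisfies $2w^*(Z)<w^*(B)$ for all $Z\in\cZ$.
\item If $w\in\RR^B_{\ge0}$ and $\eta>0$ satisfy $2w(Z)+\eta\le w(B)$ for all
$Z\in\cZ$, then $w(Z)\ge R\eta$ for some $Z\in\cZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_0$ be the set of pairs $(x,\varepsilon)$ with $x\subseteq[t]$ and
$\varepsilon\in\{0,1\}$, and let $B=B_0\cup\{o\}$. Split $B_0=A\cup A'$ according
as $|x|$ is even or odd. For $C\subseteq B_0$, consider the linear form
$y(C)=w(C\cap A)-w(C\cap A')$. For $\alpha\subseteq[t]$, put
\[
z_{\alpha,\varepsilon}=(-1)^{|\alpha|}\,y(\{(x,\varepsilon):x\supseteq\alpha\}).
\]
By M\"obius inversion, $w_{x,\varepsilon}=\sum_{\alpha\supseteq x}z_{\alpha,\varepsilon}$.

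List the sets $\alpha$ with $|\alpha|\ge2$ in order of nondecreasing size, each
one twice, first with $\varepsilon=0$ and then with $\varepsilon=1$. Call the
resulting pairs $(\alpha_j,\varepsilon_j)$, $1\le j\le J$, and write
$z_j=z_{\alpha_j,\varepsilon_j}$. For $j<J$, choose $\delta\subseteq\alpha_j$ with
$|\delta|\le1$ and $|\delta|\equiv|\alpha_{j+1}|\pmod2$, and put
\[
u_j=\sum_{\emptyset\ne\beta\subseteq\alpha_j\setminus\delta}
2^{|\beta|-1}z_{\beta\cup\delta,\varepsilon_j}.
\]
For a finite set $\gamma$, the sum
$\sum_{\emptyset\ne\beta\subseteq\gamma}(-2)^{|\beta|-1}$ is $1$ if $|\gamma|$ is
odd and $0$ otherwise. It follows that
\[
-u_j=(-1)^{|\delta|}\,y\big(\{(x,\varepsilon_j) : x\supseteq\delta,\
|x\cap(\alpha_j\setminus\delta)|\text{ odd}\}\big).
\]
Since $\varepsilon_{j+1}\ne\varepsilon_j$ and the signs agree, $z_{j+1}-u_j$ is of
the form $\pm y(C)$.

Let $\mathcal L$ consist of the forms $z_{\alpha,\varepsilon}$ with
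$\alpha\ne\emptyset$ and the forms $z_{j+1}-u_j$ with $j<J$. We have
\[
y(C)=w(A)-w(A\triangle C),\qquad -y(C)=w(A')-w(A'\triangle C).
\]
So each $\lambda\in\mathcal L$ equals $w(A)-w(Z_\lambda)$ or
$w(A')-w(Z_\lambda)$ for some $Z_\lambda\subseteq B_0$. Let $\cZ$ consist of $A$,
$A'$ and the sets $Z_\lambda\cup\{o\}$. Then $|\cZ|\le4m$.

(1) Put $z_{\emptyset,0}=z_{\emptyset,1}=0$. Choose the other
$z_{\alpha,\varepsilon}$ successively as positive integers so that all forms in
$\mathcal L$ are positive. This is possible because $u_j$ involves only
$z_1,\ldots,z_j$ and the $z_{\alpha,\varepsilon}$ with $|\alpha|=1$. The resulting
$w$ is a positive integer vector with $w(A)=w(A')\ge w(Z_\lambda)+1$. Setting
$w_o=1$ gives $w^*$.

(2) Adding the inequalities for $Z_\lambda\cup\{o\}$ and $A'$ gives
$w(Z_\lambda)+\eta\le w(A)$. In the same way $w(Z_\lambda)+\eta\le w(A')$. So
every form in $\mathcal L$ is at least $\eta$. Hence $z_1\ge\eta$ and
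$z_{j+1}\ge u_j\ge2^{|\alpha_j|-2}z_j$. Moreover,
\[
\sum_{j<J}(|\alpha_j|-2)\ge2\sum_{\alpha\subseteq[t]}(|\alpha|-2)-(t-2)
=m(t-4)-t+2\ge m(t-5).
\]
Thus $w_{[t],1}=z_J\ge R\eta$, and we can take $Z=A$ or $Z=A'$.
\end{proof}

\subsection{Construction of the graphs}
Let $t,m,R,B,\cZ$ be as in Lemma \ref{Hastad}. Fix integers $k\ge2$, $r\ge1$ and
$\pi\ge0$. Put $\nu=kr$ and $h=\lceil\sqrt\nu\,\rceil$, and partition $[\nu]$
into at most $h$ \emph{parts} with at most $h$ elements each.

We define a graph $G$ on $E\cup T\cup T'$. The set $E$ carries the inequalities.
The set $T$ selects them, and $T'$ is a set of whiskers which leaves only one
degree complex of small depth. Whiskers are used to produce degree complexes of
small depth also in \cite{MTV,MuT2}.

\medskip\noindent\emph{The set $E$.}
It consists of
\begin{itemize}
\item disjoint copies $B_1,\ldots,B_\nu$ of $B$, where $Z_s\subseteq B_s$ denotes
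the copy of $Z\in\cZ$;
\item vertices $\zeta_{s,i}$ and $g_i$, for $s\in[\nu]$ and $i\in\{0,1,2\}$;
\item $\pi$ further vertices.
\end{itemize}
The \emph{large classes} are the $k$ sets $C_j=\bigcup_{s\equiv j\ (\mathrm{mod}\ k)}B_s$.
The \emph{small classes} are the sets
$C_{J,i}=\{g_i\}\cup\{\zeta_{s,i}:s\in J\}$, where $J$ is a part. The edges of $G$
inside $E$ are the following. Join any two vertices in different large classes.
Join $\zeta_{s,i}$ and $\zeta_{s',i}$ if $s$ and $s'$ lie in different parts. Join
$\zeta_{s,i}$ to every vertex of $B_s$. Every class is then independent, and
\begin{equation}\label{alphaE}
\alpha(G|_E)\le r(2m+1)+3h+3+\pi .
\end{equation}
Put $X_s=\{g_0,g_1,g_2,\zeta_{s-1,0},\zeta_{s,1},\zeta_{s,2}\}$, where
$\zeta_{0,0}$ is omitted if $s=1$.

\medskip\noindent\emph{The set $T$.}
A \emph{selector} is an element $\sigma$ of the disjoint union $[r]\amalg\cZ$. A
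pair $(C,\sigma)$ is \emph{admissible} if $C$ is a large class and
$\sigma\in[r]$, or if $C$ is a small class and $\sigma\in\cZ$. The set $T$
consists of two vertices $p_C,q_C$ for each class $C$, two vertices
$e_\sigma,f_\sigma$ for each selector $\sigma$, and six vertices
$\gamma,\beta_0,\ldots,\beta_4$. Let $M$ be the graph on $T$ whose edges are the
\emph{special edges}
\[
p_Cq_C,\quad e_\sigma f_\sigma,\quad \gamma\beta_0,\quad \beta_1\beta_2,\quad \beta_3\beta_4
\]
and the \emph{ordinary edges}
\[
\beta_0\beta_1,\quad \beta_2\beta_3,\quad \beta_4\beta_0,\quad \gamma q_C,\quad
\gamma f_\sigma,\quad p_Ce_\sigma\ \ ((C,\sigma)\text{ admissible}).
\]
The graph $M$ has no triangles, and the special edges form its only perfect
matching. Indeed, the pentagon $\beta_0\cdots\beta_4$ is attached to the rest only
by $\gamma\beta_0$. So a perfect matching contains this edge, and all its other
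edges are then forced. Let $\kappa$ be the number of special edges, so that
\begin{equation}\label{kappa}
|T|=2\kappa,\qquad\kappa\le k+3h+r+4m+3 .
\end{equation}
We let $G|_T$ be the complement of $M$. For each $v\in T$, the set $T'$ contains a
vertex $v'$ whose only neighbour is $v$.

\medskip\noindent\emph{Edges between $T$ and $E$.}
Join $v\in T$ to all vertices of $E$ outside the set $D(v)$, where
\begin{gather*}
D(q_C)=C,\qquad
D(p_{C_j})=C_j\cup\bigcup_{s\equiv j\ (\mathrm{mod}\ k)}X_s,\qquad
D(p_{C_{J,i}})=C_{J,i}\cup\bigcup_{s\in J}B_s,\\
D(e_\rho)=\bigcup_{\lceil s/k\rceil=\rho}X_s\ \cup\bigcup_{\lceil s/k\rceil\ne\rho}B_s
\qquad(\rho\in[r]),\\
D(e_Z)=\bigcup_{s\in[\nu]}\big(Z_s\cup\{\zeta_{s,0},\zeta_{s,1},\zeta_{s,2}\}\big)
\qquad(Z\in\cZ),
\end{gather*}
and $D(v)=\emptyset$ for all other $v\in T$.

\medskip
For $Y\subseteq T$, put $D(Y)=\bigcap_{v\in Y}D(v)$, with $D(\emptyset)=E$. The
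facets of $\Delta=\Delta(G)$ are the sets
\[
Y\cup X\cup\{v':v\in T\setminus Y\},
\]
where $Y$ is empty, a vertex of $M$ or an edge of $M$, and $X$ is a maximal
independent subset of $D(Y)$. We call $Y$ the \emph{trace} of the facet. In
particular,
\begin{equation}\label{dimG}
d=2\kappa+\alpha(G|_E).
\end{equation}
We have $D(p_Cq_C)=C$, and $D(Y)=\emptyset$ for the other special edges $Y$. So
each special edge is the trace of exactly one facet. We call these $\kappa$ facets
\emph{special}.

For the admissible pairs, the definitions give
\begin{align}
D(p_{C_j}e_\rho)&=(C_j\setminus B_s)\cup X_s,
\quad\text{where } s\equiv j\ (\mathrm{mod}\ k),\ \lceil s/k\rceil=\rho,\label{Dlarge}\\
D(p_{C_{J,i}}e_Z)&=\bigcup_{s\in J}\big(Z_s\cup\{\zeta_{s,i}\}\big).\label{Dsmall}
\end{align}
The set \eqref{Dlarge} is independent, because $B_{s-1}$ is disjoint from $C_j$.

\begin{prop}\label{late}
We have $\depth S/I(G)^{(\ell)}\ge\kappa$ for all $\ell\le R^\nu$, and
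$\depth S/I(G)^{(\ell)}\le\kappa-1$ for some $\ell$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the complex generated by the special facets. These facets have no
common vertex, but any $\kappa-1$ of them share a whisker. So the nerve of
$\Sigma$ is the boundary of a simplex, and $\rH_{\kappa-2}(\Sigma)\ne0$. By
\eqref{Tak}, it suffices to prove the following three claims.

\begin{description}
\item[Claim 1] Let $\Gamma$ be generated by facets of $\Delta$. If
$\rH_{j-1}(\link_\Gamma U)\ne0$ for some $U\in\Gamma$ with $|U|+j\le\kappa-1$,
then $\Gamma=\Sigma$.
\end{description}

If any $j+1$ facets of the link had a common vertex, its nerve would contain the
full $j$-skeleton, and $\rH_{j-1}$ would vanish. So there are $j+1$ facets of
$\Gamma$, not necessarily distinct, whose intersection is $U$. Their traces cover
at most $2j+2$ vertices of $T$, and $U$ contains the whiskers of all the other
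vertices. Hence
\[
2(\kappa-1-j)\le|U|\le\kappa-1-j .
\]
It follows that $j=\kappa-1$ and $U=\emptyset$, and that the traces form a perfect
matching of $M$. So these facets are the special ones.

The same count shows that every other set of at most $\kappa$ facets has a common
whisker. Thus the nerve of $\Gamma$ contains the full $(\kappa-1)$-skeleton except
for one simplex. If $\Gamma$ had a further facet, the boundary of that simplex
would bound a cone in the nerve, and we would get $\rH_{\kappa-2}(\Gamma)=0$. This
proves Claim 1.

\begin{description}
\item[Claim 2] $\Delta_a^{(\ell)}=\Sigma$ for some $a$ and $\ell$.
\end{description}

Take $w^*$ from Lemma \ref{Hastad}, and let $\omega=\max_{Z\in\cZ}w^*(Z)$. Define
$a$ on $E$ by
\[
a|_{B_s}=\lambda_sw^*,\qquad a(\zeta_{s,i})=\lambda_s\omega,\qquad a(g_i)=7,
\]
with weight $0$ on the $\pi$ further vertices. Since $2\omega<w^*(B)$, we can
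choose positive integers $\lambda_1,\lambda_2,\ldots$ successively so that
$a(X_s)+7\le a(B_s)$. Let $(C,\sigma)$ be admissible, and let
$X\subseteq D(p_Ce_\sigma)$ be independent. Then
\[
a(X)\le a(C)-7 .
\]
For a large class this follows from \eqref{Dlarge}. For a small class it follows
from \eqref{Dsmall}, because $\zeta_{s,i}$ is adjacent to all of $Z_s$ and
$a(Z_s)\le a(\zeta_{s,i})$.

Choose an integer $\Lambda>a(E)+3$. Put $a=0$ on $T'$, and
\begin{gather*}
a(\beta_0)=\Lambda-2,\quad a(\beta_1)=a(\beta_4)=\Lambda+1,\quad
a(\beta_2)=a(\beta_3)=\Lambda-1,\quad a(\gamma)=\Lambda+2,\\
a(q_C)=a(f_\sigma)=\Lambda-3,\quad a(e_\sigma)=\Lambda+3,\quad
a(p_C)=\Lambda+3-a(C).
\end{gather*}
Every special facet has weight $2\Lambda$. A facet whose trace is an ordinary
edge has weight at most $2\Lambda-1$. A facet whose trace has at most one vertex
has weight at most $\Lambda+3+a(E)<2\Lambda$. So Claim 2 holds with
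$\ell=a(V)-2\Lambda+1$.

\begin{description}
\item[Claim 3] If $\Delta_a^{(\ell)}=\Sigma$, then $\ell>R^\nu$.
\end{description}

Put $\theta(v)=a(v)-a(v')$ for $v\in T$. The facet given by $Y$ and $X$ has weight
$\theta(Y)+a(X)+a(T')$. Let $2\Lambda$ be the minimum of $\theta(Y)+a(D(Y))$ over
the special edges $Y$. Every special facet is heavier than every other facet.
Hence
\begin{equation}\label{light}
\theta(Y)+a(X)<2\Lambda
\end{equation}
for every ordinary edge $Y$ and every independent set $X\subseteq D(Y)$.

Add \eqref{light} for the three ordinary edges of the pentagon, with
$X=\emptyset$, and subtract the inequalities for its two special edges. We get
$\theta(\beta_0)<\Lambda$. Using special and ordinary edges alternately, we then
obtain
\[
\theta(\gamma)>\Lambda,\qquad \theta(q_C),\,\theta(f_\sigma)<\Lambda,\qquad
\theta(e_\sigma)>\Lambda,\qquad \theta(p_C)+a(C)>\Lambda .
\]
So \eqref{light} gives $a(X)<a(C)$ whenever $(C,\sigma)$ is admissible and
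$X\subseteq D(p_Ce_\sigma)$ is independent. Apply this to the set \eqref{Dlarge},
and to the independent subset
$(C_{J,i}\setminus\{g_i,\zeta_{s,i}\})\cup Z_s$ of \eqref{Dsmall}. The result is
\begin{equation}\label{rules}
a(X_s)<a(B_s),\qquad a(Z_s)<a(\zeta_{s,i})+a(g_i)
\end{equation}
for all $s$, $i$ and $Z$.

Put $\eta_1=1$ and $\eta_{s+1}=a(\zeta_{s,0})+a(g_0)$. These numbers are positive
by \eqref{rules}. The first inequality in \eqref{rules}, together with the second
for $i=1,2$, yields
\[
2a(Z_s)+\eta_s\le a(B_s)\qquad(Z\in\cZ).
\]
For $s=1$ we have used that $a$ is integral. By Lemma \ref{Hastad}, some $Z$
satisfies $a(Z_s)\ge R\eta_s$. Then \eqref{rules} for $i=0$ gives
$\eta_{s+1}>R\eta_s$. Therefore $a(E)\ge\eta_{\nu+1}>R^\nu$. The special facet
with trace $\gamma\beta_0$ is disjoint from $E$, so $\ell-1\ge a(E)$. This proves
Claim 3.
\end{proof}

\subsection{The size of the threshold}
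It remains to choose the parameters. The following is the second main theorem.

\begin{thm}\label{Main2}
We have $\fg(c)\le f(c)\le L(c)$ for all $c\ge0$, and
\[
\log\fg(c)\sim\log f(c)\sim\tfrac18\,c^2\log c\qquad(c\to\infty).
\]
\end{thm}

\begin{proof}
The upper bound is Theorem \ref{Main1}, and $\log L(c)\sim\frac18c^2\log c$. For
the lower bound, let $c$ be large. Let $m=2^t$ satisfy
$c/(2\log c)<m\le c/\log c$, and put
\[
k=\lfloor c/2\rfloor,\qquad
r=\Big\lfloor\frac{c/2-4m-c^{2/3}}{2m+2}\Big\rfloor .
\]
Then $t\sim\log_2c$, $rm\sim c/4$ and $h=O(\sqrt{c\log c})$. For $\pi=0$, the
relations \eqref{alphaE}, \eqref{kappa} and \eqref{dimG} give
\[
d-\kappa\le k+r(2m+2)+4m+6h+6\le c .
\]
The $\pi$ further vertices are isolated in $G|_E$, so each of them raises $d$ by
one and leaves $\kappa$ unchanged. Choose $\pi$ so that $d-\kappa=c$.

By Proposition \ref{late}, the inequality $\depth S/I(G)^{(\ell)}\ge d-c$ holds
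for $\ell=R^\nu$ but not for all $\ell$. Hence $\fg(c)>R^\nu$. Finally,
\[
\log_2R^\nu=krm(t-5)\sim\tfrac18\,c^2\log_2c . \qedhere
\]
\end{proof}

\begin{cor}\label{stab-lower}
Over any field, the maximum of $\sdstab(I(G))$ over the graphs $G$ with $n$
vertices is $n^{(1/2+o(1))n}$.
\end{cor}

\begin{proof}
The upper bound follows from \cite{HKTT}, or from Corollary \ref{limit}. For the
lower bound, take $k=2$, and let $m=2^t$ satisfy $n/(2\log n)<m\le n/\log n$. The
graph $G$ has $\nu(2m+4)+3+4\kappa+\pi$ vertices, and $\kappa=O(m+r)$. Take the
largest $r$ for which this number is at most $n$ when $\pi=0$, and then choose
$\pi$ to make it equal to $n$. We have $\nu m\sim n/2$.

The limit of the depth is its minimum, by Theorem \ref{lower} and Corollary
\ref{limit}. So Proposition \ref{late} gives $\sdstab(I(G))>R^\nu$, and
$\log_2R^\nu=\nu m(t-5)\sim\frac12n\log_2n$.
\end{proof}

Theorem \ref{Main2} determines the thresholds only up to lower-order terms in the
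exponent, and the edge ideals used in its proof are not unmixed. We do not know
the answers to the following questions.

\begin{quest}
What are $f(1)$ and $\fg(2)$? Does the constant $1/8$ remain the same if only
unmixed edge ideals are allowed?
\end{quest}

\end{document}
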